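# Bandit Social Learning: The Optimal Probability of Failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myopic agents who share a two-armed bandit may abandon the better arm forever. Banihashem, Hajiaghayi, Shin and Slivkins proved that this has probability at least $\Omega(\sqrt{(1+\eta)/N})\,e^{-O(\eta+N\Delta^2)}$. Here $\eta$ bounds the agents' bias, $N$ is the number of initial samples, and $\Delta$ is the gap. We replace this bound by $\exp(-\Lambda-O(1+\sqrt\Lambda))$ for an explicit exponent $\Lambda$, and prove that $\Lambda$ is optimal. The result covers the whole interior of the parameter region in which failure cannot be avoided. For the greedy algorithm we find the failure probability up to a constant factor, and it is constant when $\Delta\le1/\sqrt N$.

We also treat agents who are not told which arm is better. For every fixed $\eta$ and $N$, they fail with probability at least $\frac12-o(1)$ as $\Delta\to0$, however they use their confidence intervals.

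## 1 Introduction

A customer who reads reviews wants a good product for herself, and has little reason to try a doubtful one for the benefit of later customers. A good product with unlucky early reviews may therefore never be tried again. We ask **exactly how likely this is**.

Banihashem, Hajiaghayi, Shin and Slivkins (2023), henceforth BHSS, formalized the question as *Bandit Social Learning*. Agents choose one after another between two Bernoulli arms with means $\mu_1>\mu_2$ and gap $\Delta=\mu_1-\mu_2$. They see all earlier outcomes and $N$ initial samples of each arm. An *$\eta$-confident* agent may value an arm with $m$ samples anywhere within $\sqrt{\eta/m}$ of its sample average.

The main theorem of BHSS assumes means in $(c,1-c)$ and $N\ge64\eta/c^2+1/c$. It shows that the good arm is never chosen with probability at least

$$\Omega_c\big(\sqrt{(1+\eta)/N}\big)\cdot e^{-O_c(\eta+N\Delta^2)}.\tag{1.1}$$

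This leaves open whether the prefactor is real, what the exponent is, how many initial samples are needed, and what happens for very small gaps.

**Our results.** We define an explicit exponent $\Lambda=\Theta_c(\eta+N\Delta^2)$. All $\eta$-confident agents fail with probability at least $e^{-\Lambda-O_c(1+\sqrt\Lambda)}$, and some fail with probability at most $O_c(1+\Lambda^2)e^{-\Lambda}$. In particular, the prefactor in (1.1) can be dropped. The assumption on $N$ is replaced by the true threshold, up to an arbitrarily small constant margin. For abandoning the good arm eventually, this threshold is $N>\eta$.

The exponent has a closed form when $N\gg\eta$ and $\Delta$ is small. For means near $1/2$, large $\eta$ and $N\Delta^2\ll\eta$, the smallest possible failure probability is

$$\exp\big(-(\kappa+o(1))\,\eta\big),\qquad \kappa=2+\sqrt2+\ln(1+\sqrt2)\approx4.2956 .$$

**Randomly labeled arms.** The extremal agents favor the good arm, as if they knew which one it is. If the labels are shuffled, the failure probability gains a factor

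$$L:=1+\max\{0,\ \ln(1/(N\Delta^2))\}$$

until it approaches $1/2$. This needs no assumption on $N$. Table 1 summarizes the bounds; $d$ is the Bernoulli KL-divergence.

| Agents | Lower bound | Upper bound (best such agents) |
|---|---|---|
| $\eta$-confident | $e^{-\Lambda-O_c(1+\sqrt\Lambda)}$ (Thm. 4.2) | $O_c(1+\Lambda^2)e^{-\Lambda}$ (Thm. 5.1) |
| greedy | $\Omega_c\big(e^{-Nd(\mu_2\Vert\mu_1)}/(1+N\Delta^2)\big)$ (Thm. 4.7) | the same order (Thm. 4.7) |
| $\eta$-confident, random labels | $\min\{\frac12-\varepsilon,\ L\,\varepsilon^{O_c(1)}e^{-O_c(\eta+N\Delta^2)}\}$ (Thm. 6.1) | $O(L)\,e^{-\eta-N\Delta^2}$ (Thm. 5.2) |

*Table 1: Failure probabilities.*

**Discussion: significance.** For constant $\eta$ and $\Delta\le1/\sqrt N$, the bound (1.1) vanishes as $N$ grows, while the true probability stays constant. Also, optimism turns out not to be the safest behavior. In the example above, optimists achieve at best the constant $2$ in place of $\kappa$. Agents who favor the less-sampled arm achieve $\kappa$ without knowing the labels, provided that $\ln L=o(\eta)$.

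**Technical novelty.** Like BHSS, we make the good arm start low and the bad arm stay high. Removing the prefactor alone is simple, since the bad arm only has to stay high from its $N$-th sample on. For the exponent, we tilt each reward of the bad arm by a different amount, following the slope of a square-root boundary. The same tilts give both bounds. For random labels, we give a failure a fresh chance at every dyadic sample size, always against the arm that is behind.

**Map of the paper.** Section 3 sets up the model. Sections 4 and 5 contain the lower and upper bounds. Section 6 treats random labels and Section 7 treats $K$ arms. Routine proofs are in the appendices.

## 2 Related Work

**Bandit social learning.** BHSS is the closest work, and we know of no later improvement of (1.1). For $N=O_c(1+\eta)$, BHSS prove a bound $e^{-O_c(1+\eta)}$ under symmetry and monotonicity conditions on the agents. For optimists, they bound the linear term of the regret by $O(T\Delta(1+\log(1/\Delta))e^{-\Omega(\eta)})$. Theorem 6.1 shows that this logarithm is needed. Slivkins, Xu and Zuo (2025) extend failure results to structured bandits, and Banihashem, Collina and Slivkins (2026) to agents who act several times.

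**The greedy algorithm.** Bayati et al. (2020) apply ruin probabilities to the greedy algorithm with many arms. Hedden and Raghavan (2026) analyze it through running minima of sample averages. Zhou, Li and Wang (2026) use running minima and Lundberg exponents to estimate failure probabilities of greedy policies with pseudo-counts and one initial sample. We use both ideas in Section 4.3.

**Boundary crossing.** Breiman (1967) studied square-root boundaries. Pricing a path by the divergences of its slopes is the standard principle of sample-path large deviations (Mogulskii, 1976). Ott and Velenik (2025) give finer results for walks above concave obstacles. We need bounds that are uniform in the parameters and hold over an infinite horizon, so we prove them directly.

**Multi-armed bandits.** The dependence on $\log\log(1/\Delta)$ in Section 6 parallels that in sequential testing (Farrell, 1964) and best-arm identification (Jamieson et al., 2014). Our balancing agents resemble successive elimination (Even-Dar, Mannor and Mansour, 2006). Lemma 5.5 uses peeling in the manner of Garivier and Cappé (2011).

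## 3 The model and preliminaries

We use the model of BHSS, writing $N\ge1$ for their $N_0$. Each arm $a\in\{1,2\}$ has a *reward-tape* of independent Bernoulli$(\mu_a)$ entries, where $\mu_1>\mu_2$. The first $N$ entries are the initial samples, and each choice of the arm reveals the next entry. Let $S_{a,m}$ and $\hat\mu_{a,m}$ be the sum and the average of the first $m$ entries. For $\eta\ge0$, put

$$\mathrm{UCB}_{a,m}=\hat\mu_{a,m}+\sqrt{\eta/m},\qquad \mathrm{LCB}_{a,m}=\hat\mu_{a,m}-\sqrt{\eta/m}.$$

Agents $t=1,2,\dots$ arrive in turn. Each sees the history, gives each arm an index, and chooses an arm with the largest index, breaking ties uniformly at random. The agent is *$\eta$-confident* if the index of each arm $a$, when it has $m$ samples, lies in $[\mathrm{LCB}_{a,m},\mathrm{UCB}_{a,m}]\cap[0,1]$. Indices may be randomized, and different agents may follow different rules.

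The horizon is infinite. Our lower bounds also apply to any finite horizon $T$, by appending further agents. $\mathrm{Regret}(T)$ is $\Delta$ times the expected number of choices of arm 2 among the first $T$ agents.

### 3.1 Special cases of the model

An agent is *optimistic* about an arm if it uses the top of the allowed interval, and *pessimistic* if it uses the bottom.

- *Unbiased* agents use the sample averages. This is the greedy algorithm.
- *Partisan* agents are optimistic about arm 1 and pessimistic about arm 2. They appear in a remark of BHSS.
- *Balancing* agents are optimistic about the arm with fewer samples and pessimistic about the other. When the counts are equal, they are unbiased.

### 3.2 Preliminaries

Throughout,

$$w=\sqrt{\eta/N},\qquad \rho=\min\{\mu_2,1-w\},\qquad \Gamma=1+\eta+N\Delta^2,\qquad X=\inf_{i\ge N}\mathrm{LCB}_{2,i}.$$

By the law of large numbers, $X\le\rho$ almost surely. The notation $O_c,\Omega_c,\Theta_c$ hides constants that depend only on $c$.

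The Bernoulli KL-divergence satisfies

$$2(p-q)^2\le d(p\|q)\le\frac{(p-q)^2}{q(1-q)}.\tag{3.1}$$

Let $d^+(p\|q)$ equal $0$ for $p\le q$, $d(p\|q)$ for $q<p\le1$, and $\infty$ for $p>1$. Let $d^-(p\|q)$ equal $d(p\|q)$ for $p\le q$, and $0$ otherwise. Write $\operatorname{logit}p=\ln\frac p{1-p}$.

## 4 Learning failures

**Definition 4.1.** For an integer $n\ge0$, $\mathrm{Fail}_n$ is the event that at most $n$ agents choose arm 1. $\mathrm{Fail}_\infty$ is the event that finitely many do.

Clearly $\mathrm{Regret}(T)\ge\Delta(T-n)\Pr[\mathrm{Fail}_n]$. Almost surely, $\eta$-confident agents choose one of the arms only finitely often, since otherwise the two intervals would separate for good. Hence $\mathrm{Regret}(T)/T\to\Delta\Pr[\mathrm{Fail}_\infty]$.

Fix $n\in\{0,1,\dots,\infty\}$, and let $\mathcal M_n$ be the set of integers $m$ with $N\le m\le N+n$. We assume that, for some $c>0$,

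$$\mu_1\le1-c\qquad\text{and}\qquad\sqrt{\eta/(N+n)}+c\le\rho,\tag{4.1}$$

where the square root is $0$ if $n=\infty$. In particular, both means lie in $[c,1-c]$, and $\eta<N$.

To define the exponent, put $b_i=w$ for $i\le N$ and $b_i=\sqrt\eta\,(\sqrt i-\sqrt{i-1})$ for $i>N$. This sequence is non-increasing, and $b_1+\dots+b_i=\sqrt{\eta i}$ for $i\ge N$. Let

$$J(x)=\sum_{i\ge1}d^+(x+b_i\,\|\,\mu_2),\qquad
\Lambda_n=\inf_{m\in\mathcal M_n,\ y\in[0,1]}\Big\{m\,d(y\|\mu_1)+J\big(y+\sqrt{\eta/m}\big)\Big\}.\tag{4.2}$$

The first term in $\Lambda_n$ is the price of giving the good arm the average $y$ after $m$ samples. The second is the price of keeping the bad arm's LCB above the resulting UCB forever.

**Theorem 4.2 ($\eta$-confident agents).** *Assume (4.1). If all agents are $\eta$-confident, then*

$$\Pr[\mathrm{Fail}_n]\ge\exp\big(-\Lambda_n-O_c(1+\sqrt{\Lambda_n})\big).$$

*Moreover,*

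$$2\big(\sqrt\eta+\sqrt N\Delta\big)^2\le\Lambda_n\le O_c(\eta+N\Delta^2).\tag{4.3}$$

Theorem 5.1 shows that $\Lambda_n$ is optimal.

**Remark 4.3.** Assumption (4.1) holds for some $c>0$ exactly when $\mu_1<1$ and $\sqrt{\eta/(N+n)}<\rho$. If $\mu_1=1$ or $\sqrt{\eta/(N+n)}>\rho$, then partisan agents have $\Pr[\mathrm{Fail}_n]=0$, by (5.1) below. So only the boundary case is left out. For $\mu_2>0$, the threshold is $N>\eta/\min\{\mu_2,1/2\}^2$ when $n=0$, and $N>\eta$ when $n=\infty$.

**Remark 4.4.** Some dependence on $c$ is necessary. Take $\eta=0$, $N=1$ and $\mu_1=1/2$, so that $\Lambda_0\le\ln2$. While arm 2 has shown only zeros, each agent chooses arm 1 with probability at least $1/2$. Hence $\Pr[\mathrm{Fail}_0]\le2\mu_2$.

The hypotheses of (1.1) imply (4.1) with $n=0$ and constant $c/2$. So (1.1) improves as follows.

**Corollary 4.5.** *Under (4.1), $\Pr[\mathrm{Fail}_n]\ge\Omega_c(1)\cdot e^{-O_c(\eta+N\Delta^2)}$.*

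By the *Gaussian regime* we mean any sequence of instances with means in $[c,1-c]$ such that $w\to0$, $\Delta\to0$ and $\Gamma\to\infty$. This forces $N\to\infty$. Let $\sigma^2=\mu_2(1-\mu_2)$.

**Corollary 4.6.** *In the Gaussian regime, $\Lambda_n=(1+o(1))\Lambda^{\mathrm G}$ for every $n$, where*

$$\Lambda^{\mathrm G}=\frac{\eta}{4\sigma^2}\Big(1+\beta^2+\beta\sqrt{1+\beta^2}+\ln\big(\beta+\sqrt{1+\beta^2}\big)\Big),\qquad\beta=1+\Delta\sqrt{N/\eta}.$$

*For $\eta=0$, read $\Lambda^{\mathrm G}=N\Delta^2/(2\sigma^2)$.*

The proof is in Appendix B. Taking $\beta=1$ and $\sigma^2=1/4$ gives the constant $\kappa$ of the introduction. For unbiased agents we can also identify the prefactor.

**Theorem 4.7 (unbiased agents).** *Let both means lie in $[c,1-c]$. For unbiased agents, every $N\ge1$ and every $n\le\infty$,*

$$\Pr[\mathrm{Fail}_n]=\Theta_c\left(\frac{e^{-N\,d(\mu_2\|\mu_1)}}{1+N\Delta^2}\right).$$

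*The lower bound also holds if each agent $t$ is pessimistic about both arms, with its own parameter $\eta_t\le c^2N/4$.*

### 4.1 Proofs overview and probability tools

The proof of Theorem 4.2 rests on one observation. If

$$\mathrm{UCB}_{1,m}<\mathrm{LCB}_{2,i}\quad\text{for some }m\in\mathcal M_n\text{ and all }i\ge N,\tag{4.4}$$

then arm 1 is never chosen once it has $m$ samples, so $\mathrm{Fail}_n$ occurs. We make (4.4) likely by changing the means of the tape entries. This needs a little slack between the two sides. We obtain the slack by mixing a near-minimizer of (4.2) with a small amount of a cruder solution.

The following lemmas are proved in Appendix A. The first two are standard.

**Lemma 4.8 (maximal inequalities).** *Let $B_1,B_2,\dots$ be independent Bernoulli variables with means $q_i$, and let $W_i=\sum_{j\le i}(B_j-q_j)$. Let $\xi,z>0$ and $k\ge1$.*

*(a) $\Pr[\exists i\ge k:\ W_i\le-\xi i]\le e^{-2k\xi^2}$, and the same holds for $-W_i$.*

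*(b) $\Pr[\exists i\ge0:\ W_i\le-z-\xi i]\le e^{-8\xi z}$.*

*(c) If all $q_i=\mu\in(0,1)$, then $\Pr[\exists i\ge k:\ d^-(\frac1i\sum_{j\le i}B_j\,\|\,\mu)\ge z]\le e^{-kz}$.*

**Lemma 4.9 (tilting).** *Let $P$ be the law of a tape with mean $\mu\in[c,1-c]$. Let $Q$ give the entries, independently, means $q_i\in[0,1]$, all but finitely many equal to $\mu$. Put $I=\sum_id(q_i\|\mu)$. If $Q(E)\ge1/2$, then $P(E)\ge\frac14e^{-I-O_c(\sqrt I)}$.*

**Lemma 4.10 (properties of $J$).** *Let $\mu_2\in(0,1)$. The function $J$ is convex and non-decreasing. It is zero for $x\le\mu_2-w$ and infinite for $x>\rho$. When $J(x)$ is finite, only finitely many of its terms are non-zero. For $\eta,\delta>0$,*

$$J(\mu_2-\delta)\ge\frac\eta4\ln\frac w{4\delta}.\tag{4.5}$$

### 4.2 Proof of Theorem 4.2: $\eta$-confident agents

A *plan* is a triple $(m,y,x)\in\mathcal M_n\times[0,1]\times\mathbb R$. Its *margin* is $x-y-\sqrt{\eta/m}$, and its *cost* is $m\,d(y\|\mu_1)+J(x)$. Thus $\Lambda_n$ is the infimal cost of plans with non-negative margin.

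**Claim 4.11.** *If some plan has margin at least $2/\sqrt N$ and cost $C<\infty$, then $\Pr[\mathrm{Fail}_n]\ge e^{-C-O_c(1+\sqrt C)}$.*

*Proof.* Give the first $m$ entries of arm 1 the mean $y$. By Lemma 4.8(a), the event $\hat\mu_{1,m}<y+1/\sqrt N$ then has probability at least $1-e^{-2}$. It implies $\mathrm{UCB}_{1,m}<x-1/\sqrt N$.

Give the $j$-th entry of arm 2 the mean $q_j=\max\{\mu_2,x+b_j\}$, so that $\sum_jd(q_j\|\mu_2)=J(x)$. By Lemma 4.8(a), with probability at least $1-e^{-2}$, all $i\ge N$ satisfy

$$S_{2,i}>\sum_{j\le i}q_j-\frac i{\sqrt N}\ge ix+\sqrt{\eta i}-\frac i{\sqrt N}.$$

That is, $\mathrm{LCB}_{2,i}>x-1/\sqrt N$.

The two events together imply (4.4). The tapes are independent, so it remains to apply Lemma 4.9 to each. ∎

Put $m_0=\min\{N+n,\ \max\{N,\lceil4\eta/c^2\rceil\}\}$. Then $m_0\in\mathcal M_n$ and $m_0=O_c(N)$. By (4.1), $\sqrt{\eta/m_0}\le\rho-c/2$.

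**Claim 4.12.** *For each $\xi\in[0,c/4]$ there is a plan with margin at least $\xi$, with $m=O_c(N)$, and with cost $O_c(\eta+N\Delta^2+N\xi^2)$.*

*Proof.* If $w\le c/4$, take $(N,\ \mu_2-2w-\xi,\ \mu_2-w)$. Here $J$ vanishes, and (3.1) bounds the other term.

If $w>c/4$, take $(m_0,\,0,\,\rho-c/4)$, whose margin is at least $c/4$. The first term of the cost is at most $m_0\ln(1/c)$. Since $b_i\le\sqrt{\eta/i}$, at most $16\eta/c^2$ terms of $J$ are non-zero. Each is at most $\ln(1/c)$, because $\rho+w\le1$. So the cost is $O_c(N)$, which is $O_c(\eta)$ in this case. ∎

Taking $\xi=0$ gives the upper bound in (4.3). For the lower bound, a plan with non-negative margin and finite cost has $x\le\mu_2$. Hence $\mu_1-y\ge\Delta+\sqrt{\eta/m}$, and (3.1) applies. In particular, $1+\Lambda_n=\Theta_c(\Gamma)$.

**Claim 4.13.** *If $\Gamma\ge3$, there are $x_0\le\mu_2$ and an integer $M$ with $N\le M=O_c(N)$ such that*

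$$J(x)>\Lambda_n+1\ \text{ for all }x>x_0,\qquad 2M(\mu_1-x_0)^2\ge\Lambda_n+1.$$

*Every plan with non-negative margin and cost at most $\Lambda_n+1$ has $m\le M$.*

*Proof.* If $N\Delta^2\ge\Gamma/3$, take $x_0=\mu_2$. Otherwise $\eta\ge\Gamma/3$, and we take $x_0=\mu_2-\frac w4e^{-4(\Lambda_n+1)/\eta}$ and use (4.5). In both cases $(\mu_1-x_0)^2=\Omega_c(\Gamma/N)$, so a suitable $M$ exists. A plan as described has $y\le x\le x_0$, so its cost is at least $2m(\mu_1-x_0)^2$. ∎

**Claim 4.14.** $\Pr[\mathrm{Fail}_n]\ge e^{-O_c(N)}$.

*Proof.* We use the following fact, which needs only $\mu_2\ge c$.

> (★) Let $k\ge64(1+\eta)/c^2$. Given that the first $k$ entries of the bad arm are ones, with probability at least $1/2$ its LCB exceeds $\mu_2-c/4$ at every sample size $i\ge k$.

Indeed, replacing entries by ones only raises the averages. So Lemma 4.8(a) applies with $\xi=c/8$, and also $\sqrt{\eta/i}\le c/8$.

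Take $k=\max\{N,\lceil64(1+\eta)/c^2\rceil\}$. With probability at least $c^{m_0+k}/2$, arm 1 starts with $m_0$ zeros, arm 2 starts with $k$ ones, and the event in (★) holds. Then $\mathrm{UCB}_{1,m_0}\le\rho-c/2$. Also, $\mathrm{LCB}_{2,i}\ge1-w\ge\rho$ for $N\le i\le k$, and $\mathrm{LCB}_{2,i}>\rho-c/4$ for $i\ge k$. So (4.4) holds. ∎

We now finish the proof. If $N<64/c^2$, use Claim 4.14. If $N\ge64/c^2$ and $\Gamma\le1024/c^2$, use Claim 4.11 with the plan from Claim 4.12 for $\xi=2/\sqrt N$. Both cases give probability $\Omega_c(1)$.

In the remaining case, put

$$\xi=\frac c8\sqrt{\Gamma/N},\qquad t=\frac2{\xi\sqrt N}=\frac{16}{c\sqrt\Gamma}\le\frac12 .$$

Since $\Gamma\le3N$, we have $\xi\le c/4$. Let $(\bar m,\bar y,\bar x)$ be the plan from Claim 4.12, whose cost is $O_c(\Gamma)$. Let $(m,y,x)$ have non-negative margin and cost at most $\Lambda_n+1$. Mix the two plans:

$$y'=(1-t)y+t\bar y,\qquad x'=(1-t)x+t\bar x,\qquad m'=\Big\lceil\Big(\frac{1-t}{\sqrt m}+\frac t{\sqrt{\bar m}}\Big)^{-2}\Big\rceil .$$

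The integer $m'$ lies between $m$ and $\bar m$. So $m'\in\mathcal M_n$, and $m'=O_c(N)=O_c(\bar m)$ by Claim 4.13. Also $m'\le m/(1-t)^2+1\le(1+6t)m+1$.

The margin of $(m',y',x')$ is at least $t\xi=2/\sqrt N$. By convexity of $d(\cdot\|\mu_1)$ and $J$, its cost is at most

$$m'\,d(y\|\mu_1)+t\,m'\,d(\bar y\|\mu_1)+J(x)+tJ(\bar x)\le(1+6t)(\Lambda_n+1)+\ln(1/c)+O_c(t\Gamma).$$

This is $\Lambda_n+O_c(\sqrt\Gamma)$, and Claim 4.11 completes the proof. ∎

### 4.3 Proof of Theorem 4.7: unbiased agents

Here $\eta=0$, so $X=\inf_{i\ge N}\hat\mu_{2,i}$.

**Claim 4.15.** *For $\delta>0$,*

$$\Pr[\forall i\ge N:\ \hat\mu_{2,i}>\mu_2-\delta]=\Omega_c(\min\{1,\delta\sqrt N\}),\qquad\Pr[X\ge\mu_2-\delta]=O_c(\delta\sqrt N).$$

*Proof.* The variable $V=S_{2,N}-N\mu_2$ has mean zero, variance $\Theta_c(N)$ and fourth moment $O(N^2)$. By Hölder's inequality, $\mathbb E\max\{V,0\}=\frac12\mathbb E|V|=\Omega_c(\sqrt N)$. By the Paley–Zygmund inequality, $\Pr[V\ge\gamma\sqrt N]\ge\gamma$ for some $\gamma=\Omega_c(1)$. Given this event, Lemma 4.8(b) keeps all averages from $i=N$ on above $\mu_2-\delta$ with probability at least $1-e^{-8\gamma\delta\sqrt N}$. This proves the first bound.

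For the second, we may assume that $\delta\sqrt N$ is below a small constant depending on $c$. Let $x=\mu_2-\delta$ and $\psi(u)=\ln\mathbb Ee^{-u(B-x)}$, where $B$ is Bernoulli$(\mu_2)$. Then $\psi(0)=0$, $\psi'(0)=-\delta$, and $\psi''=\Omega_c(1)$ on $[0,1]$. So $\psi$ has a positive root $u=O_c(\delta)$.

Condition on $S_{2,N}-Nx=z\ge0$. Stop the martingale $e^{-u(S_{2,i}-ix)}$, $i\ge N$, when $S_{2,i}-ix$ first becomes negative. The stopped martingale is bounded by $e^u$, and it tends to $0$ if it is never stopped. So the probability of stopping is at least $e^{-u(z+1)}$, and the probability of never stopping is at most $u(z+1)$. Finally, $\mathbb E\max\{S_{2,N}-Nx,0\}\le N\delta+\sqrt N=O(\sqrt N)$. ∎

Put $d_0=d(\mu_2\|\mu_1)$ and $\theta=\operatorname{logit}\mu_1-\operatorname{logit}\mu_2$, so that $4\Delta\le\theta\le O_c(\Delta)$. Let $Y=S_{1,N}-N\mu_2$, and let $\mathbb E'$ denote expectation when arm 1 has mean $\mu_2$. For every $f\ge0$,

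$$\mathbb Ef(Y)=e^{-Nd_0}\,\mathbb E'\big[e^{\theta Y}f(Y)\big].\tag{4.6}$$

Under $\mathbb E'$, Stirling's formula shows that each value of $Y$ has probability $O_c(1/\sqrt N)$. Once $N$ exceeds a constant depending on $c$, each lattice value in $[-2\sqrt N,0]$ has probability $\Omega_c(1/\sqrt N)$.

**Lower bound.** Suppose $\hat\mu_{2,i}>\max\{\hat\mu_{1,N},\ \mu_2-c/2\}$ for all $i\ge N$. For $\eta_t\le c^2N/4$, this gives

$$\hat\mu_{2,i}-\sqrt{\eta_t/i}>\max\{0,\ \hat\mu_{1,N}-\sqrt{\eta_t/N}\}.$$

So no pessimistic or unbiased agent chooses arm 1. By Claim 4.15,

$$\Pr[\mathrm{Fail}_0]\ge\Omega_c(1)\cdot\mathbb E\min\big\{1,\ \max\{-Y,0\}/\sqrt N\big\}.$$

For bounded $N$, the event $S_{1,N}=0$ makes this $\Omega_c(1)$. Otherwise let $r=\min\{\sqrt N,1/\Delta\}\ge1$, and apply (4.6) to the values $Y\in[-2r,-r]$. There are at least $r/2$ of them, and $e^{\theta Y}=\Omega_c(1)$ on each. We get $\Omega_c(e^{-Nd_0}r^2/N)$, as required.

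**Upper bound.** It is trivial if $N\Delta^2\le1$, so assume otherwise. $\mathrm{Fail}_\infty$ implies $X_1\le X$, where $X_1=\inf_{m\ge N}\hat\mu_{1,m}$. By Claim 4.15 and independence,

$$\Pr[\mathrm{Fail}_\infty]\le O_c(\sqrt N)\int_0^\infty\Pr[X_1<\mu_2-\delta]\,d\delta .\tag{4.7}$$

Let $\lambda=\theta+4\Delta$, and let $B$ be one reward of arm 1. By a change of measure, Hoeffding's lemma and (3.1),

$$\mathbb Ee^{-\lambda(B-\mu_2)}=e^{-d_0}\,\mathbb E'e^{-4\Delta(B-\mu_2)}\le e^{-d_0+2\Delta^2}\le1 .$$

If $X_1<\mu_2-\delta$, then $S_{1,m}-m\mu_2\le-N\delta$ for some $m\ge N$. By Ville's inequality (Appendix A), this has probability at most $\min\{1,e^{-\lambda(Y+N\delta)}\}$ given $Y$. Now (4.6) and $\theta\ge4\Delta$ yield

$$\Pr[X_1<\mu_2-\delta]\le e^{-Nd_0-4N\Delta\delta}\;\mathbb E'e^{-4\Delta|Y+N\delta|}\le e^{-Nd_0-4N\Delta\delta}\cdot O_c\Big(\frac1{\Delta\sqrt N}\Big).$$

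Substituting into (4.7) gives $O_c(e^{-Nd_0}/(N\Delta^2))$. Since $\mathrm{Fail}_0\subset\mathrm{Fail}_n\subset\mathrm{Fail}_\infty$, the theorem follows. ∎

## 5 Upper bounds for partisan and balancing agents

**Theorem 5.1.** *Assume (4.1). Partisan agents satisfy $\Pr[\mathrm{Fail}_n]\le O_c(1+\Lambda_n^2)\,e^{-\Lambda_n}$.*

Thus the smallest failure probability of $\eta$-confident agents is $\exp(-\Lambda_n\pm O_c(1+\sqrt{\Lambda_n}))$. Balancing agents come close to this without knowing which arm is good.

**Theorem 5.2.** *Balancing agents satisfy the following.*

*(a) For all parameters, $\Pr[\mathrm{Fail}_\infty]\le O(L)\,e^{-\eta-N\Delta^2}$.*

*(b) In the Gaussian regime, $\Pr[\mathrm{Fail}_\infty]\le L^2\,e^{-(1-o(1))\Lambda^{\mathrm G}}$.*

**Discussion 5.3.** Agents who are optimistic about both arms can do much worse. In the Gaussian regime, apply Lemma 4.9 with the tilted mean $\mu_2-w-2/\sqrt N$. It gives $\mathrm{UCB}_{1,N}<\mu_2-1/\sqrt N$ with probability at least

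$$\exp\big(-(1+o(1))(\sqrt\eta+\sqrt N\Delta)^2/(2\sigma^2)\big).$$

By Lemma 4.8(a), the average of arm 2 stays above this level with constant probability, and then optimists never choose arm 1. For $\sigma^2=1/4$ and $N\Delta^2\ll\eta$, their exponent is therefore at most $(2+o(1))\eta$.

### 5.1 Proof of Theorem 5.1

The two lemmas below need only $\mu_1,\mu_2\in(0,1)$.

**Lemma 5.4.** *For all $x$, $\Pr[X\ge x]\le e^{-J(x)}$. Consequently, $\Pr[J(X)\ge u]\le e^{-u}$ for all $u$.*

*Proof.* If $x+w>1$, the event is empty. The case $x+w=1$ follows from smaller $x$ by monotone convergence. So let all $p_i:=x+b_i$ be below $1$.

Fix $k\ge N$. Put $\lambda_i=\operatorname{logit}p_i-\operatorname{logit}\mu_2$ if $i\le k$ and $p_i>\mu_2$, and $\lambda_i=0$ otherwise. The $\lambda_i$ are non-increasing, and are equal for $i\le N$. Let $B_i$ be the entries of arm 2. If $X\ge x$, summation by parts gives

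$$\sum_{i\le k}\lambda_i(B_i-p_i)=\sum_{i=N}^k(\lambda_i-\lambda_{i+1})\big(S_{2,i}-ix-\sqrt{\eta i}\big)\ge0 .$$

For $i\le k$ we have $\mathbb Ee^{\lambda_i(B_i-p_i)}=e^{-d^+(p_i\|\mu_2)}$. Apply Markov's inequality and let $k\to\infty$.

For the second statement, the set $\{x:J(x)\ge u\}$ is an interval unbounded above. Apply the first statement as $x$ decreases within it. ∎

**Lemma 5.5.** *Let $z\ge1$ and $1\le k\le M$, and put $Z=\max_{k\le m\le M}m\,d^-(\hat\mu_{1,m}\|\mu_1)$. Then*

$$\Pr[Z+J(X)\ge z]\le O\big(z^2(1+\ln(M/k))\big)\,e^{-z}.$$

*Proof.* Cover $[k,M]$ by $A\le1+2z\ln(M/k)$ intervals of the form $[s,(1+1/z)s)$. Let $0<u\le z$. By Lemma 4.8(c), each interval contains an $m$ with $m\,d^-(\hat\mu_{1,m}\|\mu_1)\ge u$ with probability at most $e^{-u/(1+1/z)}\le e^{1-u}$. So $\Pr[Z\ge u]\le Ae^{1-u}$, and this is trivial for $u\le0$. By independence and Lemma 5.4,

$$\Pr[Z+J(X)\ge z]\le\sum_{j=0}^{\lceil z\rceil}\Pr[J(X)\ge j]\,\Pr[Z\ge z-j-1]\le(z+2)Ae^{2-z}.\qquad∎$$

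A partisan agent chooses arm 2 only if $\max\{0,\mathrm{LCB}_{2,i}\}\ge\min\{1,\mathrm{UCB}_{1,m}\}$ at the current counts. This implies $\mathrm{LCB}_{2,i}\ge\mathrm{UCB}_{1,m}$. Indeed, for $\eta>0$ every UCB is positive and every LCB is below $1$, while for $\eta=0$ nothing is truncated.

Under $\mathrm{Fail}_n$, arm 2 is chosen at every count $i\ge N$, and arm 1 visits finitely many counts. Taking the visited count with the smallest UCB, we see that $\mathrm{Fail}_n$ implies

$$\mathrm{UCB}_{1,m}\le X\quad\text{for some }m\in\mathcal M_n.\tag{5.1}$$

We bound the probability of (5.1). If $\Gamma<3$, then $\Lambda_n=O_c(1)$ and there is nothing to prove. Otherwise $\Lambda_n\ge1$, and we take $x_0$ and $M$ from Claim 4.13. There are three cases.

- $X>x_0$. This has probability at most $e^{-\Lambda_n}$, by Lemma 5.4.
- $X\le x_0$ and $m>M$. Then $\hat\mu_{1,m}\le x_0$. This has probability at most $e^{-\Lambda_n}$, by Lemma 4.8(a).
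- $X\le x_0$ and $m\le M$. Then $(m,\hat\mu_{1,m},X)$ is a plan with non-negative margin, and $\hat\mu_{1,m}\le\mu_1$. So $Z+J(X)\ge\Lambda_n$, with $k=N$. By Lemma 5.5, this has probability $O_c(\Lambda_n^2)e^{-\Lambda_n}$. ∎

### 5.2 Proof of Theorem 5.2

Under $\mathrm{Fail}_\infty$, let $\nu\ge N$ be the count at the last time when both arms have equally many samples. From then on arm 2 is ahead, so the agents act as partisans. As in (5.1), almost surely

$$\mathrm{UCB}_{1,m}\le\inf_{i>\nu}\mathrm{LCB}_{2,i}\le\mu_2\quad\text{for some }m\ge\nu.\tag{5.2}$$

*Part (a).* We follow the peeling argument that BHSS use for optimists. If $2^jN\le m<2^{j+1}N$, then $\mathrm{UCB}_{1,m}\le\mu_2$ requires a deviation of at least $\Delta+\sqrt{\eta/(2^{j+1}N)}$. By Lemma 4.8(a), this occurs for some such $m$ with probability at most $\exp(-\eta-2^{j+1}N\Delta^2)$. Sum over $j\ge0$, using $\sum_je^{-2^jN\Delta^2}=O(L)$.

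*Part (b).* Let a superscript $(k)$ indicate that $N$ is replaced by $k$, and put $\Lambda^*=\inf_{k\ge N}\Lambda^{(k)}_\infty$. Increasing $N$ keeps us in the Gaussian regime and does not decrease $\Lambda^{\mathrm G}$. So Corollary 4.6 gives $\Lambda^*\ge(1-o(1))\Lambda^{\mathrm G}$, and $\Lambda^*\to\infty$.

Fix $\varepsilon\in(0,1)$. Put $z=\Lambda^*/(1+\varepsilon)$ and $M=\max\{N,\lceil z/\Delta^2\rceil\}$. By Lemma 4.8(a), (5.2) holds with $m>M$ with probability at most $e^{-z}$.

Since $N\to\infty$, we can cover $[N,M]$ by $O_\varepsilon(1+\ln(M/N))$ blocks $[k,k')$ with integer ends $N\le k<k'\le(1+\varepsilon)k$. Suppose $\nu\in[k,k')$ and $m\le M$. Then $m\ge k$ and $\mathrm{UCB}_{1,m}\le X^{(k')}$. We claim that $Z+J^{(k')}(X^{(k')})\ge z$, with $Z$ as in Lemma 5.5.

If $m\ge k'$, this follows from the definition of $\Lambda_\infty^{(k')}$. If $m<k'$, put $y=\mathrm{UCB}_{1,m}-\sqrt{\eta/k'}$, which lies in $[\hat\mu_{1,m},\mu_2]$. The plan $(k',y,X^{(k')})$ has non-negative margin, and

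$$m\,d(\hat\mu_{1,m}\|\mu_1)\ge k'\,d(y\|\mu_1)/(1+\varepsilon).$$

This proves the claim.

Apply Lemma 5.5 to each block, and note that $1+\ln(M/N)=O(L+\ln z)$. The total probability is $O_\varepsilon(z^2(L+\ln z)^2)e^{-z}$. Since $\varepsilon$ is arbitrary, (b) follows. ∎

## 6 Learning failures for randomly labeled arms

Call the arms *left* and *right*, and let a hidden fair coin decide which has mean $\mu_1$. The agents' rules may depend on the labels and on the numbers $\mu_1,\mu_2$, but not on the coin. If the rules treat the labels symmetrically, the coin does not affect the failure probability. So the next theorem applies to such agents on every fixed instance.

**Theorem 6.1.** *Let both means lie in $[c,1-c]$, and let $N\ge1$, $\eta\ge0$ and $\varepsilon\in(0,1/4]$ be arbitrary. With random labels, all $\eta$-confident agents satisfy*

$$\Pr[\mathrm{Fail}_\infty]\ge\min\Big\{\tfrac12-\varepsilon,\ \ L\cdot\varepsilon^{O_c(1)}\,e^{-O_c(\eta+N\Delta^2)}\Big\}.$$

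**Corollary 6.2.** *For means in $[c,1-c]$, let $p^*$ be the infimum of $\Pr[\mathrm{Fail}_\infty]$ over $\eta$-confident agents with random labels. Then:*

*(a) $\min\{\frac14,\ L\,e^{-O_c(\Gamma)}\}\le p^*\le O(L)\,e^{-\eta-N\Delta^2}$.*

*(b) For fixed $\eta$ and $N$, $\liminf_{\Delta\to0}p^*\ge\frac12$.*

*(c) In the Gaussian regime, if $\ln L=o(\Gamma)$, then $p^*=e^{-(1+o(1))\Lambda^{\mathrm G}}$.*

Parts (a) and (b) follow from Theorems 6.1 and 5.2(a). Part (c) follows from Theorems 4.2 and 5.2(b) and Corollary 4.6.

**Remark 6.3.** The constant $1/2$ cannot be raised. If $N<\eta$, agents who are optimistic about the left arm and pessimistic about the right one always choose left. They fail with probability exactly $1/2$.

### 6.1 Proof of Theorem 6.1

For $k>N$, the *leader at $k$* is the first arm to reach $k$ samples, and the other arm is the *laggard*. Which arm leads is determined by the first $k$ entries of both tapes and the agents' internal randomness. Whenever the laggard has at least $k$ samples, so does the leader.

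**Claim 6.4.** $\Pr[\mathrm{Fail}_\infty]\ge e^{-O_c(\Gamma)}$.

*Proof.* If $N\ge4\eta/c^2$, then (4.1) holds with $n=0$ and constant $c/2$. Apply Corollary 4.5 to each labeling.

Otherwise let $k=\lceil64(1+\eta)/c^2\rceil>N$ and $k'=\lceil4k/c\rceil$. Both tapes start with $k$ ones with probability $(\mu_1\mu_2)^k\ge c^{2k}$ under either labeling. Given this event, the laggard at $k$ is the good arm with probability exactly $1/2$.

Given also that, with probability at least $c^{k'}/2$ the good arm's entries $k+1,\dots,k'$ are zeros and the event in (★) holds. The good arm's UCB at $k'$ is then at most $c/4+c/8$. The bad arm's LCB exceeds $3c/4$ at all counts from $k$ on. So the good arm never gets more than $k'$ samples. ∎

Let $G=1+\eta+\ln(1/\varepsilon)$. If $L\le CG$ for a constant $C=C(c)$, Claim 6.4 proves the theorem, since $G\le e^G$. So assume $L>CG$, with $C$ large.

**Scales.** Put $\alpha=\ln(2/\varepsilon)$, and define $D>0$ by $4e^{-2D^2}(\alpha+2)=\varepsilon/4$. Put

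$$R=1+3D+4\sqrt\eta,\qquad n_0=N+\lceil(R+1)^2/c^2\rceil,\qquad n_j=2^jn_0 .$$

Note that $R^2=O(G)$.

Let $h_j$ be the probability that the average of $n_j$ Bernoulli$(\mu_2)$ variables is at most $\mu_2-R/\sqrt{n_j}$. Apply Lemma 4.9 with the tilted mean $\mu_2-(R+1)/\sqrt{n_j}\ge0$. It gives $h_j\ge h$ for all $j$, where $h=e^{-O_c(G)}$.

Let $k^*$ be the largest integer with $n_{k^*}\Delta^2\le c(\varepsilon h/8)^2$. Then $k^*\ge L-O_c(G)\ge L/2\ge1$ when $C$ is large. Let $k$ be the smallest integer such that $H:=\sum_{j<k}h_j\ge\alpha$ or $k=k^*$. Then $h\le H\le\alpha+1$.

**Events.** For $j<k$, consider the leader and laggard at $n_j$, and define:

- $E_j$: the laggard's entries $n_j+1,\dots,2n_j$ have average at most $\mu_2-R/\sqrt{n_j}$.
- $T_j$: the laggard's average at count $n_j$ is at most $\mu_1+D/\sqrt{n_j}$, and the leader's average exceeds $\mu_2-D/\sqrt{n_j}$ at all counts from $n_j$ on.

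Suppose both hold. Since $\Delta\sqrt{n_j}\le1$, the laggard's UCB at count $2n_j$ is at most

$$\mu_2+\frac{1+D-R}{2\sqrt{n_j}}+\sqrt{\frac\eta{n_j}}=\mu_2-\frac{D+\sqrt\eta}{\sqrt{n_j}}.$$

The leader's LCB exceeds this at all counts from $n_j$ on. So the laggard never gets more than $2n_j$ samples.

**Probabilities.** Let $\mathcal F_j$ be generated by the first $n_j$ entries of both tapes and the agents' randomness. Let $P_g$ be the law when the label $g$ is good. Let $P_0$ be the law when both tapes have mean $\mu_2$ and the agents follow the same rules.

Let $W_g$ be the event that some $E_j$ with $j<k$ occurs, and that the laggard is $g$ for the first such $j$. We have $E_j\in\mathcal F_{j+1}$ and $P_0(E_j\mid\mathcal F_j)=h_j$. Hence

$$P_0(W_{\rm left})+P_0(W_{\rm right})=1-\prod_{j<k}(1-h_j)\ge\pi:=1-e^{-H}.$$

The event $W_g$ lies in $\mathcal F_k$. By Pinsker's inequality and (3.1),

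$$P_g(W_g)\ge P_0(W_g)-\sqrt{n_k\Delta^2/c}\ge P_0(W_g)-\varepsilon h/8 .$$

Given $\mathcal F_j$, the events $E_j$ and $T_j$ depend on different tapes, so they are conditionally independent. Also $P_g(E_j\mid\mathcal F_j)\le h_j$, because both means are at least $\mu_2$. Lemma 4.8(a), with a union bound over both arms, gives $P_g(\text{not }T_j)\le4e^{-2D^2}$. Therefore

$$P_g(\mathrm{Fail}_\infty)\ge P_g(W_g)-\sum_{j<k}P_g(E_j\setminus T_j)\ge P_0(W_g)-\frac{\varepsilon h}8-4e^{-2D^2}H .$$

Now $h\le2\pi$ and $H\le(1+H)\pi\le(\alpha+2)\pi$. So each of the two error terms is at most $\varepsilon\pi/4$. Averaging over $g$,

$$\Pr[\mathrm{Fail}_\infty]\ge(1-\varepsilon)\,\pi/2 .$$

If $H\ge\alpha$, then $\pi\ge1-\varepsilon/2$, and the bound is at least $\frac12-\varepsilon$. Otherwise $k=k^*$, so $H\ge hL/2$, and the bound is at least $hL/(8(\alpha+2))$. ∎

## 7 Learning failures for $K\ge2$ arms

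Let $\mu_1>\mu_2\ge\dots\ge\mu_K$, with $N$ initial samples of each arm. Define $\mathrm{Fail}_n$ as before, and define $\Lambda_n$ from arms 1 and 2. Partisan agents are now pessimistic about every arm except arm 1.

**Theorem 7.1.** *Under (4.1), the lower bound of Theorem 4.2 holds unchanged. Partisan agents satisfy $\Pr[\mathrm{Fail}_n]\le(K-1)\cdot O_c(1+\Lambda_n^2)e^{-\Lambda_n}$.*

*Proof.* The lower bound was proved for the event (4.4). On this event, arm 1 never has the largest index once it has $m$ samples, whatever the other arms do.

Conversely, under $\mathrm{Fail}_n$ some arm $a\ge2$ is chosen infinitely often, so (5.1) holds with arm $a$ in place of arm 2. Couple the tapes so that the entries of arm 2 dominate those of arm $a$. This shows that each of these $K-1$ events is at most as likely as (5.1). ∎

## 8 Conclusions and open questions

We have determined the optimal exponent in the failure theorem for $\eta$-confident agents, and the failure probability of the greedy algorithm up to a constant factor. Three questions remain open.

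First, for general $\eta$ our two bounds differ by a factor $e^{O_c(1+\sqrt\Lambda)}$, and we do not know the second-order term. Second, our constants depend on $c$. Remark 4.4 shows that a bound uniform up to the boundary needs further terms. Third, with random labels we identify the constant in the exponent only under the hypotheses of Corollary 6.2(c). Elsewhere, for example when the gap is doubly exponentially small in $\eta$, it is known only up to a constant factor.

## A Probability tools

We use two classical facts. By Ville's inequality (Ville, 1939), a non-negative supermartingale started at $1$ ever reaches $s$ with probability at most $1/s$. By Hoeffding's lemma (Hoeffding, 1963), $\mathbb Ee^{\lambda(B-\mathbb EB)}\le e^{\lambda^2/8}$ for $B\in[0,1]$ and real $\lambda$.

### A.1 Proof of Lemma 4.8

The process $\exp(-\lambda W_i-\lambda^2i/8)$ is a supermartingale. Ville's inequality with $\lambda=\pm4\xi$ gives (a), and with $\lambda=8\xi$ gives (b).

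In (c), the event is empty if $z>d(0\|\mu)$. Otherwise choose $y<\mu$ with $d(y\|\mu)=z$. The likelihood ratio of Bernoulli$(y)$ to Bernoulli$(\mu)$ on the first $i$ entries is a martingale. It is at least $e^{iz}$ whenever the average of these entries is at most $y$. Apply Ville's inequality. ∎

### A.2 Proof of Lemma 4.9

Under $Q$, the variable $V=\ln(dQ/dP)$ has mean $I$ and variance

$$\sum_iq_i(1-q_i)(\operatorname{logit}q_i-\operatorname{logit}\mu)^2,$$

where terms with $q_i\in\{0,1\}$ are zero. The ratio of such a term to $(q_i-\mu)^2$ extends continuously to the compact set $[0,1]\times[c,1-c]$. So by (3.1), the variance is at most $CI$ for some $C=C(c)$.

By Chebyshev's inequality, $Q(V>I+2\sqrt{CI})\le1/4$. Hence

$$P(E)\ge\mathbb E_Q[e^{-V}\mathbf 1_E]\ge\tfrac14e^{-I-2\sqrt{CI}}.\qquad∎$$

### A.3 Proof of Lemma 4.10

Each term of $J$ is convex and non-decreasing. All terms vanish if $x+w\le\mu_2$. The first is infinite if $x+w>1$, and the series diverges if $x>\mu_2$.

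For $i\ge N$ we have $b_i\ge\frac12\sqrt{\eta/i}$. So for $N\le i\le\eta/(16\delta^2)$ we have $b_i-\delta\ge\frac14\sqrt{\eta/i}$. By (3.1), the $i$-th term of $J(\mu_2-\delta)$ is then at least $\eta/(8i)$. Summing gives at least $\frac\eta8\ln\frac\eta{16N\delta^2}$, which is (4.5).

In particular, $J(\mu_2)=\infty$ if $\eta>0$. So if $J(x)$ is finite, then either $x<\mu_2$, or $x=\mu_2$ and $\eta=0$. Since $b_i\to0$, only finitely many terms are non-zero in both cases. ∎

## B Proof of Corollary 4.6

Replace each $d(p\|q)$ in (4.2) by $(p-q)^2/(2\sigma^2)$, and write $y+\sqrt{\eta/m}=\mu_2-\delta$. A finite value requires $\delta\ge0$. The objective becomes

$$\frac1{2\sigma^2}\Big[\big(\sqrt m\,(\Delta+\delta)+\sqrt\eta\big)^2+\sum_{i\ge1}(b_i-\delta)_+^2\Big],\tag{B.1}$$

where $(\cdot)_+$ is the positive part.

Both the original and the new objective are at least $2N(\mu_1-y)^2$. Both have infimum $O_c(N(w^2+\Delta^2))$, as $m=N$ and $\delta=w$ show. So near-minimizers of either one involve only means within $O_c(w+\Delta)=o(1)$ of $\mu_2$. By Taylor's theorem, the two infima agree up to a factor $1+o(1)$.

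Clearly $m=N$ is optimal in (B.1). If $\eta=0$, the minimum is at $\delta=0$ and equals $N\Delta^2/(2\sigma^2)$.

Let $\eta>0$. For $i>N$ we have $b_i=\int_{i-1}^i\frac12\sqrt{\eta/s}\,ds$. By monotonicity and Jensen's inequality, the sum over $i>N$ is within $w^2/4$ of $\int_N^\infty(\frac12\sqrt{\eta/s}-\delta)_+^2\,ds$. This is a relative error $O(1/N)$, since the bracket in (B.1) is at least $\eta$.

With $\delta=uw$, it remains to minimize $\frac\eta{2\sigma^2}F(u)$ over $u>0$, where

$$F(u)=(\beta+u)^2+(1-u)_+^2+\int_1^\infty\Big(\frac1{2\sqrt s}-u\Big)_+^2\,ds .$$

The function $F$ is convex. For $u\le1/2$, evaluating the integral gives

$$F(u)=(\beta+u)^2+\frac14+\frac12\ln\frac1{2u}.$$

The derivative vanishes at $u=(\sqrt{1+\beta^2}-\beta)/2<1/2$, so this is the global minimum. There

$$F(u)=\frac12\Big(1+\beta^2+\beta\sqrt{1+\beta^2}+\ln\big(\beta+\sqrt{1+\beta^2}\big)\Big),$$

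which gives $\Lambda^{\mathrm G}$. ∎
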